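\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
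\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[The Dean--Kawasaki equation with rough noise]{Well-posedness of the Dean--Kawasaki equation with spatially rough noise and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness and a pathwise $L^1$-contraction for conservative stochastic PDEs of Dean--Kawasaki type with stationary Stratonovich noise. The noise need only have finite variance, and no spatial regularity is assumed. The results cover the diffusion $\Delta\rho^m$ with noise coefficient $\rho^\gamma$ for all $m,\gamma>0$. If $\gamma=m/2$ and $m>(d-2)_+/d$, the initial datum may be any finite nonnegative measure.
\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions of
\begin{equation}\label{eq}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\big(\sigma(\rho)\circ\dot\xi^F+\nu(\rho)\big)\quad\text{in }\TT^d\times(0,T),
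\end{equation}
where $\xi^F=\sum_kf_k(x)B^k_t$ for independent $d$-dimensional Brownian motions $B^k$. The model case is
\begin{equation}\label{eq_power}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho^\gamma\circ\dot\xi^F).
\end{equation}
For $\gamma=m/2$ this is the generalized Dean--Kawasaki equation with correlated noise. For $m=1$ and $\gamma=1/2$ it is the Dean--Kawasaki equation
\begin{equation}\label{eq_dk}
\partial_t\rho=\Delta\rho-\nabla\cdot(\sqrt\rho\circ\dot\xi^F).
\end{equation}

Fehrman and Gess \cite{FG} proved that \eqref{eq} is well-posed in a class of renormalized kinetic solutions. They require the noise to be differentiable in space, with $\sum_k|\nabla f_k|^2$ bounded. In \eqref{eq_power} they require $1/2\le\gamma\le(m+1)/2$, which excludes the generalized Dean--Kawasaki equation for every $m<1$. Their initial datum is a function. For \eqref{eq_dk} they also assume that the noise is stationary, in the sense that its variance $F_1=\sum_kf_k^2$ is constant.

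We keep the last hypothesis and relax the other three. The first result applies to merely measurable $f_k$. Its solutions satisfy the It\^o form of \eqref{eq} in the sense of distributions, together with an energy inequality in $H^{-1}$, and we call them \emph{energy solutions}. We write $\norm{\cdot}_1$ for both the $L^1$-norm and the total variation norm.

\begin{thm}[Theorems~\ref{thm_unique}, \ref{thm_exist}, Corollary~\ref{cor_L1}]\label{main1}
Assume that $\sum_kf_k^2$ is a finite positive constant and that $\Phi$, $\sigma$, and $\nu$ satisfy Assumption~\ref{a_coef}. For every nonzero, nonnegative $\rho_0\in H^{-1}(\TT^d)$, equation \eqref{eq} has a unique energy solution in the sense of Definition~\ref{def_energy}. Any two energy solutions satisfy, almost surely,
\begin{equation}\label{contraction}
\sup_{t\in[0,T]}\norm{\rho^1_t-\rho^2_t}_1\le\norm{\rho^1_0-\rho^2_0}_1.
\end{equation}
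The solution map has a unique extension to nonnegative $L^1$-data that satisfies \eqref{contraction}.
\end{thm}

Every pair $(\Phi,\sigma)$ allowed in \cite[Theorem~1.1]{FG} is allowed here (Remark~\ref{rem_FG}). For the model equation we obtain the whole range of exponents. We call the noise \emph{homogeneous} if its covariance is a continuous function of $x-y$.

\begin{thm}[Example~\ref{ex_power}, Corollary~\ref{cor_L1}, Theorem~\ref{thm_linear}]\label{main2}
Let the noise be homogeneous, let $m,\gamma\in(0,\infty)$, and let $\rho_0\in H^{-1}(\TT^d)$ be nonzero and nonnegative. If $\gamma\ne1$ or $m\ge1$, then \eqref{eq_power} has a unique energy solution. If $\gamma=1$ and $m<1$, it has a unique weak solution in $L^{m+1}(\Omega\times[0,T]\times\TT^d)$. In both cases \eqref{contraction} holds, and the extension of the solution map to nonzero $L^1$-data consists of weak solutions.
\end{thm}

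The third result treats arbitrary measures, including empirical measures.

\begin{thm}[Theorems~\ref{thm_measure}, \ref{thm_dk}]\label{main3}
Assume that $\sum_kf_k^2$ is a finite positive constant, and let $\rho_0$ be a nonzero, nonnegative finite measure on $\TT^d$.
\begin{enumerate}[(i)]
\item Let $\gamma=m/2$ and $m>(d-2)_+/d$. There is a unique process that is an energy solution of \eqref{eq_power} on $[s,T]$ for every $s>0$ and converges weakly to $\rho_0$, in probability, as $t\to0$. These solutions satisfy \eqref{contraction}.
\item Equation \eqref{eq_dk} has a unique weak solution starting from $\rho_0$ such that $\log\rho\in L^2([0,T]\times\TT^d)$ almost surely. It satisfies $\E\int_0^T\int_{\TT^d}\rho^{-p}<\infty$ for some $p>0$.
\end{enumerate}
\end{thm}

\subsection{Elements of the proof}
Normalize $F_1=1$, let $\nu=0$, and let $\Theta'=(\sigma')^2$. The It\^o form of \eqref{eq} is
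\[\dd\rho=\Delta\big(\Phi(\rho)+\tfrac12\Theta(\rho)\big)\dd t-\nabla\cdot(\sigma(\rho)\dd\xi^F).\]
In the evolution of $\norm{\rho^1-\rho^2}^2_{H^{-1}}$, the noise and the correction together contribute at most
\[\int_{\TT^d}\big(\sigma(\rho^1)-\sigma(\rho^2)\big)^2-(\rho^1-\rho^2)\big(\Theta(\rho^1)-\Theta(\rho^2)\big).\]
This is nonpositive by the Cauchy--Schwarz inequality. The equation is therefore monotone in $H^{-1}$, and no derivative of the $f_k$ appears.

Monotonicity does not by itself produce a solution. For $\gamma\le1/2$ we have $\Theta(0)=-\infty$, and the energy estimate bounds $\Theta(\rho)$ only in $L^1$. Approximations could thus create a singular pressure on the vacuum. The usual entropy estimates are unavailable, because they differentiate the noise. We use instead the functional
\[J(u)=\sup\big\{2\ip{u,w}-\norm{\nabla w}_2^2\colon w\in H^1(\TT^d),\ w\ge0\big\}.\]
Proposition~\ref{prop_ito} shows that $J$ obeys the $H^{-1}$-energy inequality with every integral, including the It\^o term, restricted to the non-contact set of this obstacle problem. The choice $u=\rho^1-\rho^2$ gives the comparison principle. The choice $u=\eta-\rho$ gives a reverse inequality for $\Theta(\rho)$ below the level $\eta$, which rules out the singular pressure.

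For measure data, we show that for short times a solution is close in $H^{-1}$ to the deterministic flow, with a bound that depends on the datum only through its mass. When $\gamma=1$ and $m<1$, the energy estimate does not control $\sigma(\rho)$ in $L^2$. In that case we build a mollifier from the covariance of the noise, for which the resulting commutator has a sign.

\subsection{Applications}

\begin{example}[Symmetric systems]
The fluctuating hydrodynamics of the zero range process has $\sigma=\Phi^{1/2}$. Theorem~\ref{main1} applies whenever $\Phi$ is strictly increasing, unbounded, locally Lipschitz on $(0,\infty)$, and bounded by a positive power near zero. This includes all fast diffusions, and there is no upper bound on the growth of $\Phi$.
\end{example}

\begin{example}[Asymmetric systems]
If this $\Phi$ is globally Lipschitz, one may add the drift $\nu=v\Phi$ for any $v\in\R^d$.
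\end{example}

\begin{example}[Conservation laws]
Theorem~\ref{main1} applies to $\Phi=\nu=0$ and $\sigma(\rho)=\rho^\gamma$ for every $\gamma\ge1/2$ with $\gamma\neq1$.
\end{example}

\subsection{Comments on the results and assumptions}

\subsubsection*{The noise}
For noise with Fourier coefficients $a_z$, the condition $\sum|z|^2a_z^2<\infty$ of \cite{FG} becomes $\sum a_z^2<\infty$. This is exactly the condition that the Stratonovich correction has a finite coefficient. Remark~\ref{rem_kinetic} identifies our solutions of \eqref{eq_power} with the kinetic solutions when both are defined.

\subsubsection*{The initial datum}
The space $H^{-1}$ contains the $L^p$-data, $p\ge2$, of \cite{FG}. The exponent in Theorem~\ref{main3} is the threshold at and below which the deterministic equation has no solution starting from a point mass \cite{BF}. For data in $L^1\setminus H^{-1}$ not covered by Theorem~\ref{main3}, we prove uniqueness only among limits of solutions with $H^{-1}$-data.

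\subsubsection*{What is not covered}
For regular noise, \cite{FG} also allows nonconstant $F_1$, more general $\nu$, and nonconservative terms. We do not extend those cases. Our solutions are weakly continuous in time, and we do not claim strong $L^1$-continuity for rough noise.

\subsection{Overview of the literature}
Smooth coefficients $\sigma$ were treated by Fehrman and Gess \cite{FG19} and by Dareiotis and Gess \cite{DG}. The kinetic theory of \cite{FG} has been extended to the whole space \cite{FG26}, bounded domains \cite{Pop}, singular interactions \cite{JSW}, and equations with obstacles \cite{LZ}. These works use spatially differentiable noise. For space-time white It\^o noise, the only solutions of the Dean--Kawasaki equation are empirical measures \cite{KLvR}.

The closest later work is that of Fehrman \cite{Feh}, who treats the square root with regular, nonstationary noise. He observed that an $H^{-1}$-estimate for a single solution makes $\log\rho$ integrable. Our a priori bound \eqref{apriori} is of that kind. His uniqueness proof is kinetic.

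The variational method that we use for Lipschitz coefficients is classical \cite{KR,PR}. Djurdjevac, Kremp, and Perkowski \cite{DKP} applied it to an It\^o equation with a Lipschitz truncation of the square root; see \cite{Tur} for linear gradient noise. The use of weak $L^1$-compactness and Young's inequality in a monotonicity argument follows Barbu, Da Prato, and R\"ockner \cite{BDR}. The passage from comparison and conservation of mass to contraction is due to Crandall and Tartar \cite{CT}. Obstacle problems serve as a substitute for the Calder\'on--Zygmund decomposition in recent work in harmonic analysis; see \cite[Section~3.1]{CCLZ}, \cite{GM}, and the references there. The functional $J$ plays a similar role here. For linear transport by rough noise we refer to Le Jan and Raimond \cite{LJR}.

\subsection{Organization of the paper}
Sections~\ref{sec_noise} and \ref{sec_weak} contain the assumptions and the notions of solution. Uniqueness is proved in Section~\ref{sec_unique} and existence in Section~\ref{sec_exist}. Section~\ref{sec_measure} treats measure data, and Section~\ref{sec_linear} treats $\gamma=1$ with $m<1$.

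\section{The definition of the noise}\label{sec_noise}

Let $\TT^d=\R^d/\Z^d$. An integral without a domain is over $\TT^d$.

\begin{assumption}\label{a_noise}
The $B^k$ are independent $d$-dimensional Brownian motions on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. The $f_k\colon\TT^d\to\R$ are measurable, and $\sum_kf_k^2=F_1$ almost everywhere for a constant $F_1\in(0,\infty)$.
\end{assumption}

This assumption is in force throughout. Replacing $f_k$ by $F_1^{-1/2}f_k$ and $\sigma$ by $F_1^{1/2}\sigma$, \emph{we assume that $F_1=1$.} In the model case we then have $\sigma(a)=c_0a^\gamma$ with $c_0>0$. The noise is homogeneous if $\sum_kf_k(x)f_k(y)=Q(x-y)$ for a continuous $Q$. An example is
\[\sum_{z\in\Z^d}a_z\big(\sin(2\pi z\cdot x)B^z_t+\cos(2\pi z\cdot x)\tilde B^z_t\big),\qquad\sum_za_z^2=1.\]

Let $\bar u=\ip{u,1}$, and let $P_\ve=e^{\ve\Delta}$ have kernel $p_\ve$. Let $Gu$ be the mean zero solution of $-\Delta Gu=u-\bar u$. On $H^{-1}$ we set $(u,v)_{-1}=\ip{u,Gv}$ and $\norm{u}_{-1}=\norm{\nabla Gu}_2$, a seminorm that ignores the mean. For $M>0$, let $\cM_M$ be the nonnegative measures of mass $M$ with the weak topology. Let $\Omega_T=\Omega\times[0,T]\times\TT^d$, with the product of the predictable and Borel $\sigma$-algebras.

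By Plancherel's theorem, $\sum_{i=1}^d\norm{\partial_ig}_{-1}^2=\norm{g}_2^2-\bar g^2$ for $g\in L^2$. Hence, for $S\in L^2$,
\begin{equation}\label{Gamma}
\Gamma(S,S):=\sum_{k,i}\norm{\partial_i(Sf_k)}_{-1}^2=\norm{S}_2^2-\sum_k\ip{S,f_k}^2\le\norm{S}_2^2.
\end{equation}
We write $\Gamma(S^1,S^2)$ for the associated bilinear form.

A process $\rho$ \emph{has fluxes} $(A,N,S)$ if these are predictable, if $A,N\in L^1_tL^1_x$ and $S\in L^2_tL^1_x$ almost surely, and if for every $\psi\in C^\infty(\TT^d)$, almost surely for all $t$,
\begin{equation}\label{fluxes}
\ip{\rho_t,\psi}=\ip{\rho_0,\psi}+\int_0^t\!\!\int(A\Delta\psi+N\cdot\nabla\psi)+\sum_k\int_0^t\Big(\int Sf_k\nabla\psi\Big)\cdot\dd B^k.
\end{equation}
The stochastic integral is defined because $\sum_k|\int Sf_k\nabla\psi|^2\le\norm{\nabla\psi}_\infty^2\norm{S}_1^2$.

\section{The weak formulation of \eqref{eq}}\label{sec_weak}

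Let $\Phi,\sigma\colon[0,\infty)\to\R$ and $\nu\colon[0,\infty)\to\R^d$ be continuous and vanish at zero. Let $\Phi$ be nondecreasing and let $\sigma\in H^1_{\mathrm{loc}}((0,\infty))$. Define
\[\Theta(a)=\int_1^a(\sigma')^2\quad\text{and}\quad\Psi=\Phi+\tfrac12\Theta,\]
where $\Psi(0)=-\infty$ is allowed. For smooth $f_k$ we have $\sum_kf_k\nabla f_k=0$, so the It\^o form of \eqref{eq} computed in \cite[Section~2]{FG} is
\begin{equation}\label{ito}
\dd\rho=\big(\Delta\Psi(\rho)-\nabla\cdot\nu(\rho)\big)\dd t-\nabla\cdot(\sigma(\rho)\dd\xi^F).
\end{equation}
We take \eqref{ito} as the meaning of \eqref{eq} in general. Its dissipation is
\begin{equation}\label{D}
\begin{aligned}
D(a,b)&=2(a-b)(\Psi(a)-\Psi(b))-(\sigma(a)-\sigma(b))^2\\
&=2(a-b)(\Phi(a)-\Phi(b))+\frac12\int_a^b\!\!\int_a^b(\sigma'(r)-\sigma'(s))^2\dd r\dd s\ge0.
\end{aligned}
\end{equation}

\begin{assumption}\label{a_coef}
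The functions $\Phi,\sigma,\nu$ are as above and satisfy the following.
\begin{enumerate}[(i)]
\item $D(a,b)>0$ for $a\ne b$. This holds in particular if $\Phi$ is strictly increasing.
\item There are $C,\gamma>0$ such that $|\sigma(a)|\le Ca^\gamma$ for $a\in[0,1]$.
\item $\Psi(a)\to\infty$ as $a\to\infty$, and $\limsup_{a\to\infty}\sigma^2(a)/(2a\Psi(a))<1$.
\item There is $L>0$ such that $|\nu(a)-\nu(b)|^2\le L(a-b)(\Phi(a)-\Phi(b))$ for all $a,b\ge0$.
\end{enumerate}
\end{assumption}

By (iv), $|\nu(a)|^2=O(a\Psi(a))$ at infinity. We enlarge $L$ so that, for some $\theta<1$ and $a_0\ge1$,
\begin{equation}\label{coercive}
\sigma^2(a)+L^{-1}|\nu(a)|^2\le2\theta a\Psi(a)\quad\text{for }a\ge a_0.
\end{equation}
We also have
\begin{equation}\label{monotone}
D(a,b)-L^{-1}|\nu(a)-\nu(b)|^2\ge\tfrac12D(a,b).
\end{equation}

\begin{example}\label{ex_power}
Let $\Phi(a)=a^m$, $\sigma(a)=c_0a^\gamma$, and $\nu=0$. Only the $\limsup$ in (iii) needs checking. It is zero if $\gamma\le1/2$. If $\gamma>1/2$, then $a\Theta(a)\sim\frac{\gamma^2}{2\gamma-1}\sigma^2(a)$, and $\gamma^2>2\gamma-1$ unless $\gamma=1$. If $\gamma=1$, then (iii) holds exactly when $m\ge1$.
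\end{example}

\begin{remark}\label{rem_FG}
Assumptions 4.1 and 5.2 of \cite{FG} imply (i)--(iii). They include $\Phi'>0$ and (ii) with $\gamma=1/2$. Either alternative in their Assumption 5.2(iv) gives $\Phi(a)\ge ca^r$ for some $r$, and $r>0$ because $\Phi(0)=0$. Their Assumption 5.2(v) then gives $\sigma^2(a)\le Ca\Phi(a)$ for large $a$. Finally, $\sigma^2(a)\le(1+\ve)a\Theta(a)+C_\ve$ for $a\ge1$ by Cauchy--Schwarz. The $\limsup$ in (iii) is therefore at most $(1+2/C)^{-1}$.
\end{remark}

\begin{definition}\label{def_weak}
A \emph{weak solution} is an adapted process $\rho$ with continuous paths in $\cM_M$, for some constant $M>0$, such that $\rho_t$ has a density for almost every $(\omega,t)$ and $\rho$ has fluxes $(\Psi(\rho),\nu(\rho),\sigma(\rho))$.
\end{definition}

\begin{definition}\label{def_energy}
An \emph{energy solution} is a weak solution with $\sup_t\E\norm{\rho_t}_{-1}^2<\infty$ and $(1+\rho)\Psi(\rho)\in L^1(\Omega_T)$ that satisfies
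\begin{equation}\label{energy}
\E\norm{\rho_T}_{-1}^2\le\E\norm{\rho_0}_{-1}^2+\E\int_0^T\Big[2\int\big(\nu(\rho)\cdot\nabla G\rho-(\rho-M)\Psi(\rho)\big)+\Gamma(\sigma(\rho),\sigma(\rho))\Big].
\end{equation}
\end{definition}

Here $\sigma(\rho),\nu(\rho)\in L^2(\Omega_T)$ by \eqref{coercive}. The initial datum may be random. The same definitions apply on an interval $[s,T]$.

\section{Uniqueness of energy solutions to \eqref{eq}}\label{sec_unique}

Assumption~\ref{a_coef} holds in this section and the next. Since $\Psi(\rho)$ is only integrable, It\^o's formula for $\norm{\cdot}^2_{-1}$ does not apply directly. Lemma~\ref{lem_cross} proves the half of it that is needed.

Let $j(a)=\int_0^a\Psi_+$, which is convex. Since $\Psi$ is nondecreasing,
\begin{equation}\label{young}
j(a)\le a\Psi_+(a)\quad\text{and}\quad a\Psi(b)\le j(a)+b\Psi_+(b)\quad\text{for }a,b\ge0.
\end{equation}

\begin{definition}
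Let $\rho$ be an adapted process with continuous paths in $\cM_M$, with a density for almost every $(\omega,t)$, and with fluxes $(A,N,S)$. We call $\rho$ \emph{admissible} if
\[\sup_t\E\norm{\rho_t}^2_{-1}<\infty,\qquad A,j(\rho)\in L^1(\Omega_T),\qquad N,S\in L^2(\Omega_T),\]
and there is $Z\in L^1(\Omega_T)$ with $aA\le j(a)+Z$ for all $a\ge0$.
\end{definition}

By \eqref{young}, energy solutions are admissible. So are bounded processes with bounded fluxes, because $\Psi$ is unbounded above. For admissible $\rho^1,\rho^2$ of the same mass $M$, let
\[\cR(\rho^1,\rho^2)=\int\Big(N^1\cdot\nabla G\rho^2+N^2\cdot\nabla G\rho^1-(\rho^1-M)A^2-(\rho^2-M)A^1\Big)+\Gamma(S^1,S^2).\]

\begin{lem}\label{lem_cross}
The products $\rho^1A^2$ and $\rho^2A^1$ belong to $L^1(\Omega_T)$, and the function
\begin{equation}\label{cross}
t\mapsto\E(\rho^1_t,\rho^2_t)_{-1}-\E\int_0^t\cR(\rho^1,\rho^2)
\end{equation}
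is nondecreasing. It is constant if $A^1$ and $A^2$ are bounded below.
\end{lem}

\begin{proof}
Apply the It\^o product rule to each Fourier mode and sum. Since $\nabla GP_\ve\rho^i$ is bounded, the stochastic integrals are martingales. For $s<t$ we obtain
\begin{equation}\label{mollified}
\begin{aligned}
\E(\rho^1,P_\ve\rho^2)_{-1}\Big|_s^t={}&\E\int_s^t\!\!\int\big(N^1\cdot\nabla GP_\ve\rho^2+N^2\cdot\nabla GP_\ve\rho^1\big)\\
&-\E\int_s^t\!\!\int\big((P_\ve\rho^1-M)A^2+(P_\ve\rho^2-M)A^1\big)\\
&+\E\int_s^t\sum_k\big(\ip{S^1f_k,P_\ve(S^2f_k)}-\ip{S^1,f_k}\ip{S^2,f_k}\big).
\end{aligned}
\end{equation}
As $\ve\to0$, dominated convergence applies to every term except $A^2P_\ve\rho^1$ and $A^1P_\ve\rho^2$. The first of these converges in measure to $A^2\rho^1$. By Jensen's inequality,
\[A^2P_\ve\rho^1\le P_\ve j(\rho^1)+Z^2,\]
and the right side converges in $L^1(\Omega_T)$. Fatou's lemma gives
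\[\limsup_{\ve\to0}\E\int_s^t\!\!\int A^2P_\ve\rho^1\le\E\int_s^t\!\!\int A^2\rho^1\in[-\infty,\infty).\]
The same holds with the indices exchanged. All other terms of \eqref{mollified} have finite limits, so both integrals are finite and \eqref{cross} is nondecreasing. If $A^2\ge-C$, then also $A^2P_\ve\rho^1\ge-CP_\ve\rho^1$, and the product converges in $L^1(\Omega_T)$. This proves the last claim.
\end{proof}

An admissible process satisfies the \emph{energy identity} if \eqref{cross} is constant for $\rho^1=\rho^2=\rho$. By Lemma~\ref{lem_cross}, inequality \eqref{energy} is equivalent to the energy identity, and it is automatic when $\Psi(0)>-\infty$. In particular, an energy solution restricts to an energy solution on every subinterval.

\begin{thm}\label{thm_unique}
Let $\rho^1,\rho^2$ be admissible processes of the same mass that satisfy the energy identity, and let $u=\rho^1-\rho^2$. For $s<t$,
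\begin{equation}\label{relative}
\E\norm{u}_{-1}^2\Big|_s^t\le\E\int_s^t\!\!\int\Big(-2u(A^1-A^2)+2(N^1-N^2)\cdot\nabla Gu+(S^1-S^2)^2\Big).
\end{equation}
If both are energy solutions, then
\begin{equation}\label{stability}
\E\norm{u_t}_{-1}^2\le e^{L(t-s)}\E\norm{u_s}_{-1}^2.
\end{equation}
In particular, energy solutions are unique.
\end{thm}

\begin{proof}
Expand $\norm{u}_{-1}^2$. The energy identity for the two squares, Lemma~\ref{lem_cross} for the mixed term, and \eqref{Gamma} give \eqref{relative}. For solutions, Young's inequality and \eqref{monotone} bound its integrand by $L|\nabla Gu|^2$. Gr\"onwall's inequality gives \eqref{stability}.
\end{proof}

\section{Existence of energy solutions}\label{sec_exist}

Section~\ref{sec_obstacle} proves an It\^o inequality for $J$. Section~\ref{sec_lip} uses it to estimate solutions with Lipschitz coefficients, and Section~\ref{sec_limit} passes to the limit.

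\subsection{An It\^o inequality for the obstacle problem}\label{sec_obstacle}
Let $\beta(r)=-\log(1+e^{-r})$ and $\cB(r)=-\int_r^\infty\beta$. Then $\cB$ is positive, decreasing, and strictly convex, with
\[\cB'=\beta<0,\qquad\beta'=1-e^{\beta}\in(0,1),\qquad\cB(r)\ge\tfrac12r_-^2.\]
For $\delta\in(0,1]$ and $u\in H^{-1}$ with $\bar u<0$, define
\begin{align*}
J(u)&=\sup_{0\le w\in H^1}\big(2\ip{u,w}-\norm{\nabla w}_2^2\big),\\
J_\delta(u)&=\sup_{w\in H^1}\Big(2\ip{u,w}-\norm{\nabla w}_2^2-2\delta\int\cB(w/\delta)\Big).
\end{align*}
We have $J\ge0$, and scaling $w$ shows that $J(u)=0$ if and only if $u\le0$.

\begin{lem}\label{lem_obstacle}
Let $K\ge1$ and let $u\in H^{-1}$ with $\bar u\in[-K,-1/K]$.
\begin{enumerate}[(i)]
\item $J_\delta(u)$ has a unique maximizer $w_\delta$. It solves $-\Delta w_\delta+\beta(w_\delta/\delta)=u$, and
\begin{equation}\label{wbound}
|J_\delta(u)|+\norm{\nabla w_\delta}_2^2+|\bar w_\delta|+\delta^{-1}\norm{(w_\delta)_-}_2^2\le C_K(1+\norm{u}_{-1}^2).
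\end{equation}
The functional $J_\delta$ is $C^2$ on $\{\bar u<0\}$, with $DJ_\delta=2w_\delta$ and $D^2J_\delta=2(-\Delta+V_\delta)^{-1}$ for $V_\delta=\delta^{-1}\beta'(w_\delta/\delta)$.
\item $J(u)$ has a unique maximizer $W$. As $\delta\to0$, $w_\delta\rightharpoonup W$ in $H^1$ and $J_\delta(u)\to J(u)=\norm{\nabla W}_2^2$.
\item Let $u\in L^2$ and $\cO=\{W>0\}\cup\{u\ge0\}$. Then $\norm{\Delta w_\delta}_2\le\norm{u}_2$, $w_\delta\to W$ in $H^2$, and $-\Delta W=u\one_\cO$. In particular $\int_\cO u=0$.
\item For $u,g\in L^2$, the sum $\sum_i\ip{\partial_ig,(-\Delta+V_\delta)^{-1}\partial_ig}$ lies in $[0,\norm{g}_2^2]$, and its $\limsup$ as $\delta\to0$ is at most $\int_\cO g^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $2\delta\int\cB(w/\delta)\ge\delta^{-1}\norm{w_-}_2^2$ and
\[2\ip{u,w}\le-2|\bar u||\bar w|+4|\bar u|\norm{w_-}_2+2\norm{u}_{-1}\norm{\nabla w}_2.\]
The functional being maximized is therefore coercive and strictly concave. Its maximizer is the unique solution of the stated equation, and comparison with $w=0$ gives \eqref{wbound}.

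Since $H^1\subset L^p$ for some $p>2$ and $\beta'$ is bounded and continuous, the map $w\mapsto-\Delta w+\beta(w/\delta)$ is $C^1$ from $H^1$ to $H^{-1}$. Its derivative $-\Delta+V_\delta$ is Fredholm of index zero, and it is injective because $V_\delta>0$. By the inverse function theorem, $u\mapsto w_\delta$ is $C^1$. Since $2w_\delta$ is a subgradient of the convex function $J_\delta$, the formulas for the derivatives follow.

(ii) For $w\ge0$ the penalty is at most $2\delta\cB(0)$, so $\liminf J_\delta(u)\ge J(u)$. By \eqref{wbound}, $w_\delta$ is bounded in $H^1$ and each weak limit point $W$ is nonnegative. Along the corresponding sequence,
\[\limsup J_\delta(u)\le2\ip{u,W}-\norm{\nabla W}_2^2\le J(u).\]
So $W$ is a maximizer. Two maximizers have the same gradient by strict concavity, and then the same mean because $\bar u\ne0$. Maximality of $W$ among its multiples gives $\ip{u,W}=\norm{\nabla W}_2^2=J(u)$.

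(iii) Multiplying the equation by $-\Delta w_\delta$ and using $\beta'>0$ gives
\begin{equation}\label{H2}
\norm{\Delta w_\delta}_2^2\le-\int u\Delta w_\delta.
\end{equation}
Hence $w_\delta\rightharpoonup W$ in $H^2$, and $\beta(w_\delta/\delta)\rightharpoonup u+\Delta W\le0$ in $L^2$. On $\{W>0\}$ we have $\beta(w_\delta/\delta)\to0$ in measure, so $-\Delta W=u$ there. On $\{W=0\}$ we have $\Delta W=0$ almost everywhere, so $u\le0$ there. This proves $-\Delta W=u\one_\cO$. The right side of \eqref{H2} therefore tends to $\norm{\Delta W}_2^2$, and the convergence is strong.

(iv) Let $v_\delta=(-\Delta+V_\delta)^{-1}\partial_ig$ and $q_\delta=\ip{\partial_ig,v_\delta}$. Then
\[\norm{\nabla v_\delta}_2^2+\int V_\delta v_\delta^2=q_\delta\le\norm{\partial_ig}_{-1}\norm{\nabla v_\delta}_2,\]
so $0\le q_\delta\le\norm{\partial_ig}_{-1}^2$. Summing over $i$ gives the first claim, and also the second if $\cO^c$ is null.

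Suppose that $|\cO^c|>0$. By (iii), $\beta(w_\delta/\delta)\to u<0$ in measure on $\cO^c$. Hence $V_\delta=\delta^{-1}(1-e^{\beta(w_\delta/\delta)})\to\infty$ and $v_\delta\to0$ in measure on $\cO^c$. By Poincar\'e's inequality, $v_\delta$ is bounded in $H^1$ as $\delta\to0$. Take a sequence along which $q_\delta\to q=\limsup q_\delta$ and $v_\delta\rightharpoonup v$. Then $v$ and $\nabla v$ vanish almost everywhere on $\cO^c$, and
\[\norm{\nabla v}_2^2\le q=-\int g\one_\cO\,\partial_iv\le\norm{\partial_i(g\one_\cO)}_{-1}\norm{\nabla v}_2.\]
Thus $q\le\norm{\partial_i(g\one_\cO)}_{-1}^2$, and we sum over $i$.
\end{proof}

\begin{prop}\label{prop_ito}
Let $u\in L^2(\Omega;C([0,T];H^{-1}))$ be adapted with fluxes $(A,N,S)$. Assume that $u,A,N,S\in L^2(\Omega_T)$ and that $\bar u_0\in[-K,-1/K]$ almost surely. Let $\cO_s$ be the set of Lemma~\ref{lem_obstacle} for $u_s$. Then, for every $t\in[0,T]$,
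\[e^{-Lt}\E J(u_t)+\E\int_0^te^{-Ls}\int_{\cO_s}\big(2uA-S^2-L^{-1}|N|^2\big)\le\E J(u_0).\]
\end{prop}

\begin{proof}
The mean of $u$ is constant in time, and $P_\ve u$ is an It\^o process in $H^{-1}$. Apply It\^o's formula for $C^2$-functions \cite[Theorem~2.4]{BNVW} to $e^{-Lt}J_\delta(P_\ve u_t)$. By \eqref{wbound}, the quadratic variation of the stochastic integral is at most $C(1+\sup_t\norm{u_t}_{-1}^2)\int_0^T\norm{S}_2^2$. Its square root is integrable, so the integral has mean zero.

Now let $\ve\to0$. The derivatives of $J_\delta$ are continuous, and the equation for $w_\delta$ shows that $u\mapsto\Delta w_\delta$ is continuous on $L^2$. The bounds in Lemma~\ref{lem_obstacle} justify dominated convergence, and we obtain
\begin{align*}
e^{-Lt}\E J_\delta(u_t)=\E J_\delta(u_0)+\E\int_0^te^{-Ls}\Big[&-LJ_\delta(u)+2\int(A\Delta w_\delta+N\cdot\nabla w_\delta)\\
&+\sum_{k,i}\ip{\partial_i(Sf_k),(-\Delta+V_\delta)^{-1}\partial_i(Sf_k)}\Big].
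\end{align*}
Let $\delta\to0$. For the last sum use Lemma~\ref{lem_obstacle}(iv) and Fatou's lemma, with the majorant $\norm{Sf_k}_2^2$. The other terms converge by dominated convergence. The bracket is replaced by the upper bound
\[-L\norm{\nabla W}_2^2+2\int N\cdot\nabla W+\int_{\cO_s}(S^2-2uA).\]
Since $\nabla W=0$ almost everywhere outside $\cO_s$, the first two terms sum to at most $L^{-1}\int_{\cO_s}|N|^2$.
\end{proof}

\subsection{Solutions and estimates for Lipschitz coefficients}\label{sec_lip}
A \emph{finite energy datum} is an $\F_0$-measurable $\rho_0$ with values in some $\cM_M$ and with $\E\norm{\rho_0}_{-1}^2<\infty$. Let $\sigma_*(\eta)=\max_{[0,\eta]}|\sigma|$.

\begin{prop}\label{prop_lip}
Assume in addition that $\Phi,\sigma,\nu$ are Lipschitz and that $\Phi'\ge c>0$. For every finite energy datum there is an energy solution, and \eqref{contraction} holds. Furthermore, for every $\eta\in(0,M)$,
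\begin{equation}\label{vacuum}
\E\int_0^T\!\!\int\big(\Psi(\eta)-\Psi(\rho)\big)\one_{\{\rho<\eta/2\}}\le4e^{LT}\Big(\frac{\eta}{M^2}\E\norm{\rho_0}_{-1}^2+\frac{\sigma_*^2(2\eta)}{\eta}\,\E\int_0^T\!\!\int\one_{\{\rho\le2\eta\}}\Big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Existence.} For $a<0$ set $\Phi(a)=a$, $\sigma(a)=0$, and $\nu(a)=0$. Then \eqref{D} and \eqref{monotone} hold on $\R$, and $D(a,b)\ge c(a-b)^2$ for some $c>0$. Let $\rho_0\in L^2(\Omega;H^{-1})$ be $\F_0$-measurable with bounded mean. Consider \eqref{ito} for $\rho-\bar\rho_0$ in the Gelfand triple of mean zero spaces $L^2\subset H^{-1}\subset H^{-2}$. Its coefficients are Lipschitz. By \eqref{Gamma} and \eqref{monotone}, the monotonicity expression for a difference $u$ is at most $-\frac c2\norm{u}_2^2+L\norm{u}_{-1}^2$, which also gives coercivity.

The Krylov--Rozovskii theorem \cite[Theorems~4.2.4, 4.2.5]{PR} gives a unique solution in $L^2(\Omega;C([0,T];H^{-1}))\cap L^2(\Omega_T)$, together with It\^o's formula for $\norm{\rho}_{-1}^2$. For a finite energy datum this is an energy solution once we know that it is nonnegative.

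\textbf{Comparison.} Let $\rho^1_0\le\rho^2_0$, with the difference of the means bounded away from zero. Proposition~\ref{prop_ito} for $u=\rho^1-\rho^2$ and \eqref{monotone} give $\E J(u_t)=0$. Hence $\rho^1\le\rho^2$. Since zero is a solution, finite energy data give nonnegative solutions.

\textbf{Contraction.} For finite energy data $\rho^1_0,\rho_0^2$, let $\rho^3$ start from $(\rho^1_0\vee\rho^2_0)+\ve$. This datum belongs to $L^2(\Omega;H^{-1})$, because the $H^{-1}$-norm is monotone on nonnegative measures. By comparison and conservation of mass,
\[\norm{\rho^1_t-\rho^2_t}_1\le\ip{2\rho^3_t-\rho^1_t-\rho^2_t,1}=\norm{\rho^1_0-\rho^2_0}_1+2\ve.\]

\textbf{The estimate near the vacuum.} Apply Proposition~\ref{prop_ito} to $u=\eta-\rho$, with fluxes $(\Psi(\eta)-\Psi(\rho),\nu(\eta)-\nu(\rho),-\sigma(\rho))$. Since $\eta-\rho_0\le\frac\eta M(M-\rho_0)$, we have $J(u_0)\le(\eta/M)^2\norm{\rho_0}_{-1}^2$. By Assumption~\ref{a_coef}(iv),
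\begin{equation}\label{gbound}
\E\int_0^Te^{-Ls}\int_{\cO_s}g(\rho)\le\frac{\eta^2}{M^2}\E\norm{\rho_0}_{-1}^2,
\end{equation}
where $g(a)=(a-\eta)\big((\Phi+\Theta)(a)-(\Phi+\Theta)(\eta)\big)-\sigma^2(a)$. Write $s_*=\sigma_*(2\eta)$. For $a\le2\eta$,
\[g(a)\ge\tfrac\eta2\big(\Psi(\eta)-\Psi(a)\big)\one_{\{a<\eta/2\}}-s_*^2.\]
For $a>2\eta$, Young's inequality and Cauchy--Schwarz give
\[\sigma^2(a)\le\frac{a-\eta}{a-2\eta}\big(\sigma(a)-\sigma(2\eta)\big)^2+\frac{a-\eta}{\eta}s_*^2\le(a-\eta)\big(\Theta(a)-\Theta(\eta)\big)+\frac{a-\eta}\eta s_*^2,\]
so that $g(a)\ge-s_*^2(a-\eta)/\eta$. By Lemma~\ref{lem_obstacle}(iii), $\cO_s$ contains $\{\rho\le\eta\}$ and
\[\int_{\cO_s}(\rho-\eta)_+=\int_{\cO_s}(\eta-\rho)_+\le\eta\,|\{\rho\le2\eta\}|.\]
Therefore
\[\int_{\cO_s}g(\rho)\ge\frac\eta2\int\big(\Psi(\eta)-\Psi(\rho)\big)\one_{\{\rho<\eta/2\}}-2s_*^2\,|\{\rho\le2\eta\}|.\]
Inserting this in \eqref{gbound} proves \eqref{vacuum}.
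\end{proof}

\subsection{Existence for general coefficients}\label{sec_limit}

\begin{prop}\label{prop_limit}
Let $(\Phi_n,\sigma_n,\nu_n,(f_k^n))$ and $(\Phi,\sigma,\nu,(f_k))$ satisfy Assumptions~\ref{a_noise} and \ref{a_coef} with $F_1=1$ and with the same $L,\theta,a_0$. Assume that $\Psi_n\to\Psi$ locally uniformly on $(0,\infty)$, that $(\sigma_n,\nu_n)\to(\sigma,\nu)$ locally uniformly on $[0,\infty)$, and that $\sum_k\norm{f^n_k-f_k}_2^2\to0$. Let $\rho^n$ be corresponding energy solutions with a common datum $\rho_0$, each satisfying \eqref{vacuum} for its own coefficients.

Then $\rho^n\to\rho$ in $L^1(\Omega_T)$ and $\E\norm{\rho^n_t-\rho_t}_{-1}^2\to0$ for every $t$, where $\rho$ is an energy solution of the limit equation that satisfies \eqref{vacuum}.
\end{prop}

\begin{proof}
By uniqueness we may pass to subsequences.

\textbf{A priori bounds.} For an admissible process, let
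\[\cH=\norm{L^{1/2}\nabla G\rho-L^{-1/2}N}_2^2+\sum_k\ip{S,f_k}^2.\]
Lemma~\ref{lem_cross} with $\rho^1=\rho^2$ and an integration by parts in time give
\begin{equation}\label{weighted}
e^{-Lt}\E\norm{\rho_t}_{-1}^2+\E\int_0^te^{-Ls}\Big[\cH+\int\big(2(\rho-M)A-S^2-L^{-1}|N|^2\big)\Big]\ge\E\norm{\rho_0}_{-1}^2.
\end{equation}
Equality holds for all $t$ if and only if the energy identity holds. It thus holds for $\rho^n$, where the inner integrand is $e_n(\rho^n)$ with
\[e_n(a)=2(a-M)\Psi_n(a)-\sigma_n^2(a)-L^{-1}|\nu_n(a)|^2\ge c(1+a)|\Psi_n(a)|-C.\]
This lower bound is uniform in $n$. For large $a$ it follows from \eqref{coercive}. For $a\le M/2$ it holds because $\sigma_n$, $\nu_n$, and $(\Psi_n)_+$ are bounded there. In between, all terms are bounded. Hence
\begin{equation}\label{apriori}
\sup_t\E\norm{\rho^n_t}_{-1}^2+\E\int_0^T\!\!\int\Big((1+\rho^n)|\Psi_n(\rho^n)|+\sigma_n^2(\rho^n)+|\nu_n(\rho^n)|^2\Big)\le C.
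\end{equation}

\textbf{The Young measure.} Since $\rho^n$ is bounded in $L^1(\Omega_T)$, a subsequence generates a Young measure \cite{Val}. This is a measurable family $\mu$ of probability measures on $[0,\infty)$, indexed by $\Omega_T$, such that $h(\rho^n)\to\mu(h)$ weakly-$*$ in $L^\infty(\Omega_T)$ for every bounded continuous $h$.

Define $e$ like $e_n$, with the limit coefficients. If $a_n\to a$ in $[0,\infty)$, then $\liminf e_n(a_n)\ge e(a)$; at $a=0$ this uses the monotonicity of $\Psi_n$. Since the $e_n$ are uniformly bounded below,
\begin{equation}\label{lsc}
\E\int_0^te^{-Ls}\int\mu(e)\le\liminf_{n\to\infty}\E\int_0^te^{-Ls}\int e_n(\rho^n).
\end{equation}
In particular $\mu((1+a)|\Psi(a)|)\in L^1(\Omega_T)$. Let
\[\rho=\mu(a),\qquad A=\mu(\Psi),\qquad N=\mu(\nu),\qquad S=\mu(\sigma).\]
By \eqref{apriori} and $\Psi(\infty)=\infty$, we have $\rho^n\rightharpoonup\rho$ in $L^1(\Omega_T)$, and $\nu_n(\rho^n)\rightharpoonup N$ and $\sigma_n(\rho^n)\rightharpoonup S$ in $L^2(\Omega_T)$. For every $\eta>0$, \eqref{apriori} also gives
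\begin{equation}\label{truncated}
\Psi_n(\rho^n\vee\tfrac\eta2)\rightharpoonup\mu\big(\Psi(\cdot\vee\tfrac\eta2)\big)\quad\text{in }L^1(\Omega_T).
\end{equation}

\textbf{No concentration at the vacuum.} Let $\cN(\eta)=\E\int_0^T\int\mu([0,\eta])$. By Fubini's theorem,
\[\int_0^1\cN\,(\sigma')^2=\E\int_0^T\!\!\int\mu(\Theta_-)<\infty.\]
We claim that
\begin{equation}\label{liminf}
\liminf_{\eta\to0}\eta^{-1}\sigma_*^2(\eta)\cN(\eta)=0.
\end{equation}
Otherwise $\sigma_*>0$ and $\cN(\eta)\ge c\eta/\sigma_*^2(\eta)$ on some interval $(0,\eta_0]$. The function $\sigma_*$ is locally absolutely continuous there, with $|\sigma_*'|\le|\sigma'|$. Hence $\int_0^{\eta_0}\eta\,|(\log\sigma_*)'|^2\dd\eta<\infty$. By Cauchy--Schwarz,
\[\log\sigma_*(\eta_0)-\log\sigma_*(\eta)\le C\big(\log(\eta_0/\eta)\big)^{1/2}.\]
This contradicts Assumption~\ref{a_coef}(ii), and proves \eqref{liminf}.

Estimate \eqref{vacuum} for $\rho^n$ gives
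\[\limsup_{n\to\infty}\norm{\Psi_n(\rho^n\vee\tfrac\eta2)-\Psi_n(\rho^n)}_{L^1(\Omega_T)}\le C\big(\eta+\eta^{-1}\sigma_*^2(2\eta)\cN(2\eta)\big).\]
By \eqref{liminf}, the right side vanishes along a sequence $\eta\to0$. With \eqref{truncated}, this proves $\Psi_n(\rho^n)\rightharpoonup A$ in $L^1(\Omega_T)$.

\textbf{The limit process.} We have $(\sigma_n(\rho^n)f^n_k)_k\rightharpoonup(Sf_k)_k$ in $L^2(\Omega_T;\ell^2)$. So for each $t$ and $\psi$, the right side of \eqref{fluxes} for $\rho^n$ converges weakly in $L^1(\Omega)$ to the same expression with $(A,N,S)$. That expression defines an adapted process with continuous paths in $H^{-d-2}$. As a weak limit it is nonnegative with mass $M$, so it has continuous paths in $\cM_M$. It has density $\rho$ for almost every $(\omega,t)$, and we denote it by $\rho_t$. By \eqref{apriori}, $\rho^n_t\rightharpoonup\rho_t$ in $L^2(\Omega;H^{-1})$ for each $t$. By \eqref{young} and Jensen's inequality, $\rho$ is admissible with $Z=\mu(a\Psi_+(a))$.

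\textbf{Identification of the fluxes.} Pass to the limit in the equality \eqref{weighted} for $\rho^n$, using \eqref{lsc} and the weak lower semicontinuity of the term containing $\cH$. Compare the result with the inequality \eqref{weighted} for $\rho$. We have the identity
\[\mu(e)-\big(2(\rho-M)A-S^2-L^{-1}|N|^2\big)=\tfrac12(\mu\otimes\mu)\big(D(a,b)-L^{-1}|\nu(a)-\nu(b)|^2\big).\]
With \eqref{monotone}, we obtain for every $t$ that
\[e^{-Lt}\Big(\limsup_{n\to\infty}\E\norm{\rho^n_t}_{-1}^2-\E\norm{\rho_t}_{-1}^2\Big)+\frac14\E\int_0^te^{-Ls}\int(\mu\otimes\mu)(D)+X(t)\le0,\]
where $X(t)$ is the left side of \eqref{weighted} for $\rho$ minus its right side. All three terms are nonnegative, so they vanish.

The first term gives the strong convergence of $\rho^n_t$. The second and Assumption~\ref{a_coef}(i) give $\mu=\delta_\rho$. Hence $(A,N,S)=(\Psi(\rho),\nu(\rho),\sigma(\rho))$, and $\rho^n\to\rho$ in measure and in $L^1(\Omega_T)$. The third term gives the energy identity. Finally, \eqref{vacuum} passes to the limit by Fatou's lemma, since $[0,\eta/2)$ is open and $[0,2\eta]$ is closed in $[0,\infty)$.
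\end{proof}

\begin{thm}\label{thm_exist}
Under Assumptions~\ref{a_noise} and \ref{a_coef}, every finite energy datum has an energy solution. Energy solutions satisfy \eqref{contraction} and \eqref{vacuum}.
\end{thm}

\begin{proof}
Take a finite partition of $[0,n]$ whose first positive node is $1/n$. Interpolate $\Phi,\sigma,\nu$ linearly between the nodes, and extend them by constants beyond $n$. This defines $\Phi_n(a)-a/n$, $\sigma_n$, and $\nu_n$. Linear interpolants of $\sigma$ converge in $H^1([1/n,n])$ as the mesh shrinks. We may therefore choose the partition so that $\Phi,\Theta,\sigma,\sigma^2,\nu,|\nu|^2$ are all approximated within $1/n$ on $[1/n,n]$.

On each cell $|\nu_n'|^2\le L\Phi_n'$, so Assumption~\ref{a_coef}(iv) holds by Cauchy--Schwarz. Since $\Psi(\infty)=\infty$, \eqref{coercive} holds on $[a_0,n]$ after increasing $\theta<1$ and $a_0$, independently of $n$. For $n\ge a_0$ it extends to $a>n$, where its left side is constant. Propositions~\ref{prop_lip} and \ref{prop_limit} now give a solution that satisfies \eqref{vacuum}.

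For each $t$, a subsequence of $\rho^n_t$ converges almost surely in $H^{-1}$. The total variation norm is weakly lower semicontinuous, so \eqref{contraction} holds at rational times. It holds at all times by the weak continuity of the paths.
\end{proof}

\begin{cor}\label{cor_L1}
The solution map has a unique extension to deterministic nonnegative $\rho_0\in L^1(\TT^d)$ that satisfies \eqref{contraction}. Assume that, for large $a$, either $\Psi(a)\le Ca$, or $ca^r\le\Psi(a)\le Ca^r$ with $r>1$. Then the extension is a weak solution whenever $\rho_0\ne0$. One of these alternatives holds in every case of Example~\ref{ex_power}.
\end{cor}

\begin{proof}
The first claim follows from the density of $L^\infty$ in $L^1$. Let $\rho^n$ start from $\rho_0\wedge n$, with mass $M_n\in[M_1,M]$. By \eqref{contraction}, $\norm{\rho^{n+1}_t-\rho^n_t}_1\le M_{n+1}-M_n$, so $\rho^n$ increases to $\rho$.

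We claim that $\Psi_+(\rho)\in L^1(\Omega_T)$. This is clear in the first case. In the second, let $y(t)=\E\norm{\rho^n_t}_{-1}^2$. Since $L^p\subset H^{-1}$ for some $p<2$, interpolation gives $1+y\le C(\E\int(\rho^n)^2)^\vartheta$ for some $\vartheta\in(0,1)$. The equality \eqref{weighted} gives, uniformly in $n$,
\[y'\le Ly-2c\,\E\int(\rho^n)^{r+1}+C\le-c\,\E\int(\rho^n)^{r+1}+C'.\]
By H\"older's inequality, $(\E\int(\rho^n)^r)(\E\int(\rho^n)^2)\le M\,\E\int(\rho^n)^{r+1}$. Hence
\[\E\int(\rho^n)^r\le C(1+y)^{-1/\vartheta}(C'-y').\]
As $1/\vartheta>1$, the time integral of the right side is bounded independently of $y(0)$. The claim follows by monotone convergence.

Now $\Psi(\rho^1)\le\Psi(\rho^n)\le\Psi_+(\rho)$. By \eqref{coercive}, $|\sigma(\rho^n)|$ and $|\nu(\rho^n)|$ are at most $C(1+\rho)^{1/2}(1+\Psi_+(\rho))^{1/2}$, which belongs to $L^2(\Omega\times[0,T];L^1)$. We pass to the limit in \eqref{fluxes} by dominated convergence.
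\end{proof}

\begin{remark}\label{rem_kinetic}
Consider \eqref{eq_power} with constant $F_1$ under the hypotheses of \cite[Theorem~1.1]{FG}, with $\rho_0\in L^p$. In \cite[Section~5]{FG} the kinetic solution is constructed as a limit of weak solutions with coefficients $a^m+\alpha a$ and $\sigma_n$. One may take $\sigma_n'=\chi_n\sigma'$ for smooth cutoffs $\chi_n\uparrow1$ on $(0,\infty)$. By the estimates given there, these approximations lie in $L^{m+1}(\Omega_T)$ and in $L^\infty([0,T];L^2(\Omega\times\TT^d))$. Their function $\Psi$ is bounded below, so they are energy solutions by Lemma~\ref{lem_cross}. Theorem~\ref{thm_exist} and Proposition~\ref{prop_limit} then show that the kinetic solution is the energy solution. Proposition~\ref{prop_limit} also shows that energy solutions converge when a Fourier cutoff of the noise is removed.
\end{remark}

\section{The well-posedness of \eqref{eq_power} for measure data}\label{sec_measure}

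In this section $\Phi(a)=a^m$, $\sigma(a)=c_0a^{m/2}$, $\nu=0$, and $m>(d-2)_+/d$. Constants may depend on $d,m,c_0,M,T$. Let $\alpha=(m-1+2/d)^{-1}$, fix $q\in(m\vee1,m+2/d)$, and let $\lambda=1-\alpha(q-1)>0$. We use the following classical facts.

\begin{prop}\label{prop_det}
For every $\mu\in\cM_M$ there is a unique continuous, nonnegative distributional solution $h(t)=U_t\mu$ of $\partial_th=\Delta h^m$ on $\TT^d\times(0,\infty)$ that converges weakly to $\mu$ as $t\to0$. It satisfies $\norm{U_t\mu}_\infty\le Ct^{-\alpha}$ for $t\le T$, and $\norm{U_t\mu}_\infty\le\norm{\mu}_\infty$ if $\mu$ is bounded. For $t>0$, the map $U_t\colon\cM_M\to C(\TT^d)$ is continuous.
\end{prop}

\begin{proof}
For $m=1$ this is elementary. Otherwise we extend periodically to $\R^d$; see \cite{DaK} for an account of the results used. For bounded data, the bounds are the maximum principle and the local smoothing estimates of \cite{BCP} for $m>1$ and \cite{HP} for $m<1$. They imply
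\begin{equation}\label{hq}
\int_0^t\!\!\int(1+h^q)\le t+M\int_0^t\norm{h}_\infty^{q-1}\le Ct^\lambda.
\end{equation}
Uniformly bounded solutions are locally equicontinuous \cite{DiB}. Continuous nonnegative solutions are determined by their initial trace \cite{DK84,DK88}. By \eqref{hq}, a locally uniform limit of solutions with traces $\mu_n\to\mu$ has trace $\mu$. This gives existence for measures and the continuity of $U_t$.
\end{proof}

\begin{lem}\label{lem_short}
If $\rho$ is an energy solution of mass $M$ on $[s,T]$, then
\[\E\norm{\rho_t-U_{t-s}\rho_s}_{-1}^2\le C(t-s)^\lambda\quad\text{for }t\in(s,T].\]
\end{lem}

\begin{proof}
The process $h_t=U_{t-s}P_\ve\rho_s$ is bounded and has fluxes $(h^m,0,0)$. It satisfies the energy identity by Lemma~\ref{lem_cross}. For the pair $(\rho,h)$, the integrand in \eqref{relative} is
\[c_0^2\rho^m-2(\rho-h)(\rho^m-h^m)+(h-\rho)\Theta(\rho).\]
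The sum of the first two terms is nonpositive if $\rho\ge2h+R$, for a large constant $R$. It is therefore always at most $C(1+h^m)$. The function $k(a)=\int_1^a\Theta$ is convex and nonnegative, and it is finite at zero. Hence the last term is at most $k(h)-k(\rho)\le C(1+h^q)$. By \eqref{hq},
\[\E\norm{\rho_t-h_t}_{-1}^2\le\E\norm{\rho_s-P_\ve\rho_s}_{-1}^2+C(t-s)^\lambda.\]
Let $\ve\to0$, and use the continuity of $U_{t-s}$ and Fatou's lemma.
\end{proof}

\begin{thm}\label{thm_measure}
For every $\rho_0\in\cM_M$ there is a unique process that is an energy solution on $[s,T]$ for all $s\in(0,T)$ and converges weakly to $\rho_0$ in probability as $t\to0$. These processes satisfy \eqref{contraction} and
\begin{equation}\label{close}
\E\norm{\rho_t-U_t\rho_0}_{-1}^2\le Ct^\lambda.
\end{equation}
\end{thm}

\begin{proof}
Any such process has mass $M$, and $\rho_s\to\rho_0$ almost surely along a sequence $s\to0$. The same holds for $U_{t-s}\rho_s\to U_t\rho_0$, by the continuity of $U_t$ and equicontinuity in time. Lemma~\ref{lem_short} and Fatou's lemma give \eqref{close}. For two such processes, \eqref{stability} and \eqref{close} give $\E\norm{\rho^1_t-\rho^2_t}_{-1}^2\le Cs^\lambda$ for every $s<t$. This proves uniqueness.

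For existence, let $\rho^n$ be the energy solution starting from $\rho_0^n=P_{1/n}\rho_0$. For $0<s\le t$, \eqref{stability} and Lemma~\ref{lem_short} give
\[\E\norm{\rho^n_t-\rho^l_t}_{-1}^2\le C\big(s^\lambda+\norm{U_s\rho^n_0-U_s\rho^l_0}_{-1}^2\big).\]
Letting $n,l\to\infty$ and then $s\to0$ shows that $\rho^n_t$ converges in $L^2(\Omega;H^{-1})$ to some $r_t$. By \eqref{stability}, the energy solution on $[s,T]$ starting from $r_s$ equals $r_t$ almost surely for each $t\ge s$. These solutions are therefore consistent and define a process on $(0,T]$. It inherits \eqref{close}, which gives the initial trace. Since $P_{1/n}$ does not increase total variation, \eqref{contraction} follows as in Theorem~\ref{thm_exist}.
\end{proof}

\begin{thm}\label{thm_dk}
Let $m=1$. The solution of Theorem~\ref{thm_measure} satisfies $\rho^{-p}\in L^1(\Omega_T)$ for some $p>0$. It is the only weak solution on $[0,T]$ starting from $\rho_0$ with $\log\rho\in L^2([0,T]\times\TT^d)$ almost surely.
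\end{thm}

\begin{proof}
Here $\Theta(a)=\frac{c_0^2}4\log a$ and $\sigma_*^2(2\eta)=2c_0^2\eta$. Let $\cN_s(\eta)=\E\int_s^T\int\one_{\{\rho\le\eta\}}$. By \eqref{close}, $\E\norm{\rho_s}_{-1}^2\le Cs^{-d}$. For $K>2$ and $\eta<M$, \eqref{vacuum} on $[s,T]$ gives
\[(\log K)\,\cN_s(\eta/K)\le C\big(\eta s^{-d}+\cN_s(2\eta)\big).\]
Fix $K$ with $\log K\ge2C$, and let $\eta_i=M(2K)^{-i}$. Then $\cN_s(\eta_{i+1})\le\frac12\cN_s(\eta_i)+\eta_is^{-d}$, and hence $\cN_s(\eta_i)\le C2^{-i}s^{-d}$. With $b=\log2/\log(2K)$, we obtain
\[\cN_0(\eta)\le s+Cs^{-d}\eta^b.\]
The choice $s=\eta^{b/(d+1)}$ for small $\eta$ proves that $\rho^{-p}\in L^1(\Omega_T)$ for $p<b/(d+1)$. In particular $\log\rho\in L^2(\Omega_T)$. Letting $s\to0$ in the weak formulation on $[s,T]$ gives \eqref{fluxes} on $[0,T]$, and with it the almost sure continuity at $t=0$.

Let $\rho^1,\rho^2$ be weak solutions in the stated class. Set
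\[u=\rho^1-\rho^2,\qquad\ell=\Theta(\rho^1)-\Theta(\rho^2),\qquad S=\sigma(\rho^1)-\sigma(\rho^2).\]
Then $\norm{S}_2^2\le2c_0^2M$. Let $\tau=T\wedge\inf\{t\colon\int_0^t\norm{\ell}_2^2\ge R\}$. It\^o's formula for $\norm{P_\ve u}_{-1}^2$, with $u_0=0$ and \eqref{Gamma}, gives
\[2\E\int_0^\tau\norm{P_\ve u}_2^2\le\E\int_0^\tau\big(\norm{S}_2^2-\ip{P_\ve u,P_\ve\ell}\big).\]
By Young's inequality the left side is bounded in $\ve$, so $\E\int_0^\tau\norm{u}_2^2<\infty$. We may now let $\ve\to0$. The right side tends to $\E\int_0^\tau\int(S^2-u\ell)$, which is nonpositive by Cauchy--Schwarz. Hence $u=0$ up to time $\tau$, and we let $R\to\infty$.
\end{proof}

\section{The well-posedness of \eqref{eq_power} for $\gamma=1$ and $m<1$}\label{sec_linear}

Let $\Phi(a)=a^m$ with $m\in(0,1)$, let $\sigma(a)=c_0a$, and let $\nu=0$. This is the one model case in which Assumption~\ref{a_coef} fails. We assume that the noise is homogeneous with covariance $Q$. Thus $Q$ is continuous, even, and positive definite, with $Q(0)=1$.

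Fix a finite energy datum $\rho_0$. Assumption~\ref{a_coef} does hold for $\Phi_n(a)=a^m+a/n$. Let $\rho^n$ be the corresponding energy solution on $[0,T+1]$. In its energy identity the two terms $c_0^2\int(\rho^n)^2$ cancel, which gives
\begin{equation}\label{Lm}
\sup_n\E\int_0^{T+1}\!\!\int(\rho^n)^{m+1}<\infty.
\end{equation}

\begin{lem}\label{lem_equi}
We have $\lim_{\ve\to0}\sup_n\E\int_0^T\norm{\rho^n_t-P_\ve\rho^n_t}_1\dd t=0$.
\end{lem}

\begin{proof}
We restart the equation from truncated data on short time intervals. Fix $R\ge M$ and a time $s\le T$ at which $\rho^n_s$ almost surely has a density. Let $r$ be the energy solution for $\Phi_n$ that starts at time $s$ from
\[r_s=\rho^n_s\wedge R+\int(\rho^n_s-R)_+\le2R.\]
By \eqref{contraction}, $\norm{r_t-\rho^n_t}_1\le2\int(\rho^n_s-R)_+$ for $t\ge s$.

Apply \eqref{relative} to $r$ and the constant process $r_s$. The spatial integral there equals $\int(c_0^2rr_s-2(r-r_s)\Phi_n(r))$, which is at most $C_R$. Thus $\E\norm{r_t-r_s}_{-1}^2\le C_R(t-s)$, and so
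\begin{equation}\label{Pr}
\E\norm{P_\ve r_t}_2^2\le C_R\big(1+(t-s)/\ve\big).
\end{equation}
Comparing Gaussian kernels gives $p_\ve(1-Q)\le\varpi(\ve)p_{2\ve}$, where
\[\varpi(\ve)=2^{d/2}\sup_{z\in\R^d}(1-Q(z))e^{-|z|^2/(8\ve)}\to0\quad\text{as }\ve\to0.\]
Subtract \eqref{mollified} for $\rho^1=\rho^2=r$ from the energy identity. This gives
\[\E(r,r-P_\ve r)_{-1}\Big|_s^{s+\tau}+2\E\int_s^{s+\tau}\!\!\int\Phi_n(r)(r-P_\ve r)=c_0^2\,\E\int_s^{s+\tau}\ip{r,(p_\ve(1-Q))*r}.\]
The quantity $(r,r-P_\ve r)_{-1}$ is nonnegative, and it is at most $4R^2\ve$ at time $s$. The integrand on the right is at most $\varpi(\ve)\norm{P_\ve r}_2^2$. By \eqref{Pr} and symmetrization,
\[\frac1\tau\E\int_s^{s+\tau}\!\!\iint p_\ve(x-y)\big(r(x)-r(y)\big)\big(r^m(x)-r^m(y)\big)\le C_R\Big(\frac\ve\tau+\varpi(\ve)\Big(1+\frac\tau\ve\Big)\Big).\]
Choose $\tau=\ve(\ve+\varpi(\ve))^{-1/2}$. Then $\tau$ and the right side both tend to zero with $\ve$.

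For $\zeta>0$ we have $|a\wedge R-b\wedge R|\le\zeta+C_{\zeta,R}(a-b)(a^m-b^m)$. Use this for $r$, return to $\rho^n$ by the contraction bound, and integrate over $s\in[0,T]$. The times $t\le\tau$ contribute at most $2M\tau$. We obtain
\[\limsup_{\ve\to0}\sup_n\E\int_0^T\!\!\iint p_\ve(x-y)|\rho^n(x)-\rho^n(y)|\le T\zeta+C\sup_n\E\int_0^{T+1}\!\!\int(\rho^n-R)_+,\]
with an absolute constant $C$. Let $\zeta\to0$ and $R\to\infty$, using \eqref{Lm}.
\end{proof}

\begin{thm}\label{thm_linear}
For every finite energy datum there is a unique weak solution in $L^{m+1}(\Omega_T)$. These solutions satisfy \eqref{contraction}. The resulting extension to nonzero, nonnegative $L^1$-data consists of weak solutions.
\end{thm}

\begin{proof}
\textbf{The mollifier.} Let $g_\ve$ be a continuous, even, positive definite probability density supported in the ball of radius $\ve$. For $\delta\in(0,1]$ let
\[\kappa=\frac{g_\ve}{Z(1+\delta-Q)},\]
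where $Z\ge1/3$ is chosen so that $\int\kappa=1$. Expanding in powers of $Q$ shows that $\kappa$ is positive definite. Since it is continuous, its Fourier coefficients are nonnegative and summable. Moreover $\kappa(1-Q)=Z^{-1}g_\ve-\delta\kappa$, so for $u\in L^1$,
\begin{equation}\label{sign}
-\ip{u,(\kappa(1-Q))*u}\le\delta\ip{u,\kappa*u}.
\end{equation}
For fixed $\ve$, the kernels $\delta\kappa$ are bounded by $3\norm{g_\ve}_\infty$ and tend to zero in $L^1$ as $\delta\to0$. The right side of \eqref{sign} therefore tends to zero for every $u\in L^1$, and it is bounded by $3\norm{g_\ve}_\infty\norm{u}_1^2$.

\textbf{Convergence.} Let $u=\rho^n-\rho^l$. Apply It\^o's formula to the nonnegative quantity $(u,\kappa*u)_{-1}$ as in \eqref{mollified}. The noise and its correction contribute at most $-c_0^2\ip{u,(\kappa(1-Q))*u}$. Since $u_0=0$, \eqref{sign} gives
\begin{equation}\label{cauchy}
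\E\int_0^TI_\kappa(\rho^n_t,\rho^l_t)\dd t\le C\norm{\kappa}_\infty\Big(\frac1n+\frac1l\Big),
\end{equation}
where
\[I_\kappa(r,\tilde r)=2\ip{r^m-\tilde r^m,\kappa*(r-\tilde r)}-c_0^2\delta\ip{r-\tilde r,\kappa*(r-\tilde r)}.\]
The functional $I_\kappa$ is bounded and $L^1$-continuous on pairs of densities of mass $M$.

By Lemma~\ref{lem_equi} and the compactness of $P_\ve$, the laws of $(\rho^n_t,\rho^l_t)$ under $\P\otimes\dd t/T$ are tight on $L^1\times L^1$. Let $\pi$ be a limit point as $n,l\to\infty$. Then $\pi(I_\kappa)\le0$ by \eqref{cauchy}, and $\norm{r}_{m+1}^{m+1}+\norm{\tilde r}_{m+1}^{m+1}$ is $\pi$-integrable by \eqref{Lm}. For each $\ve$, choose $\delta$ so small that the second term of $I_\kappa$ has $\pi$-integral at most $\ve$ in absolute value. As $\ve\to0$, these kernels form an approximate identity on $L^{m+1}$. H\"older's inequality and dominated convergence give
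\[\pi\big(\ip{r^m-\tilde r^m,r-\tilde r}\big)\le0.\]
Thus $\pi$ is carried by the diagonal, and $\rho^n$ is Cauchy in $L^1(\Omega_T)$.

\textbf{Conclusion.} The fluxes are continuous with at most linear growth, and the mass is fixed. Hence the right side of \eqref{fluxes} converges in probability, uniformly in $t$. The limit is a weak solution, and it lies in $L^{m+1}(\Omega_T)$ by \eqref{Lm}. It satisfies \eqref{contraction} by lower semicontinuity. The same passage to the limit treats $L^1$-data.

Finally, two weak solutions in $L^{m+1}(\Omega_T)$ with the same datum satisfy \eqref{cauchy} with zero on the right side. The argument above, with $\pi$ their joint law under $\P\otimes\dd t/T$, shows that they coincide.
\end{proof}

\end{document}
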